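\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\wl}{\mathsf{wl}}
\newcommand{\surj}{\mathsf{surj}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{Detecting Subgraphs with the Weisfeiler--Leman Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-dimensional Weisfeiler--Leman algorithm ($k$-WL) \emph{detects} a pattern $F$ if it distinguishes every graph containing $F$ as a subgraph from every graph that does not. The patterns that $k$-WL can \emph{count} are completely known, but much less is known about detection. Arvind, Fuhlbr\"uck, K\"obler and Verbitsky (JCSS 2020) conjectured that $2$-WL detects no pattern with a $4$-clique. We prove this conjecture in a stronger form and in every dimension:
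\begin{itemize}
\item If $k$-WL detects $F$, then the core of $F$ has treewidth at most $k$. In particular, $F$ is $(k+1)$-colourable.
\item The same condition characterises the patterns for which $k$-WL separates large $F$-free graphs from graphs in which $F$ has positive density.
\end{itemize}
It follows that almost all $\ell$-vertex patterns require dimension $\ell-O(\log\ell)$. Cores say nothing about bipartite patterns, and we give separate lower bounds for bicliques and subdivided cliques. Finally, we show for \emph{every} pattern $F$ that no finite set of homomorphism counts from graphs of treewidth smaller than that of $F$ detects $F$.
\end{abstract}

\section{Introduction}

Fix a pattern graph $F$, and suppose that $k$-WL fails to distinguish two graphs $G$ and $G'$, written $G\equiv_k G'$. If $G$ contains a copy of $F$, must $G'$ contain one too? The relation $\equiv_k$ coincides with equivalence in counting logic with $k+1$ variables~\cite{CFI}, and it limits the power of higher-order graph neural networks~\cite{Morris}. A negative answer is therefore an unconditional lower bound for these models.

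Arvind, Fuhlbr\"uck, K\"obler and Verbitsky~\cite{AFKV} introduced two classes of patterns. The class $\mathcal C(k)$ consists of all $F$ such that $\equiv_k$ preserves the \emph{number} of subgraphs isomorphic to $F$. The class $\R(k)\supseteq\mathcal C(k)$ consists of all $F$ such that $\equiv_k$ preserves the \emph{existence} of such a subgraph. The first class is now understood. Here a \emph{quotient} of $F$ is a simple graph obtained from $F$ by identifying vertices.

\begin{theorem}[\cite{AFKV,Neuen}]\label{thm:counting}
A graph $F$ belongs to $\mathcal C(k)$ if and only if every quotient of $F$ has treewidth at most $k$.
\end{theorem}

To exclude a pattern from $\R(k)$ we need more than two equivalent graphs with different counts: one of the counts has to be zero. The authors of~\cite{AFKV} determined $\R(1)$, showed that $\R(2)$ contains no graph with a \emph{unique} $4$-clique, and proposed that uniqueness is not needed.

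\begin{conjecture}[\cite{AFKV}]
No graph of clique number greater than $3$ belongs to $\R(2)$.
\end{conjecture}

\subsection{Our Results}

We prove the conjecture and then study patterns that it does not cover. We do not obtain a complete description of $\R(k)$; Section~\ref{sec:outlook} states what remains open.

\paragraph{Basic preliminaries.}
Subgraphs need not be induced, and a graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. We write $\tw$ for treewidth, $\core(F)$ for the homomorphic core of $F$, and $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$. The \emph{density} of $F$ in $G$ is $t(F,G)=\hom(F,G)/|V(G)|^{|V(F)|}$. The \emph{detection dimension} $\wl(F)$ is the least $k\ge1$ with $F\in\R(k)$.

\subsubsection{Detection and Cores}

\begin{theorem}\label{thm:core}
Let $k\ge 1$. If $F\in\R(k)$, then $\tw(\core(F))\le k$.
\end{theorem}

A graph has the same chromatic number as its core, and graphs of treewidth $k$ are $(k+1)$-colourable. This gives the following corollary, whose case $k=2$ proves the conjecture.

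\begin{corollary}\label{cor:conj}
Every graph in $\R(k)$ has chromatic number, and hence clique number, at most $k+1$.
\end{corollary}

The bound is optimal, since $K_{k+1}\in\R(k)$ by Theorem~\ref{thm:counting}. Theorem~\ref{thm:core} also determines the detection dimension of a typical pattern up to a lower-order term.

\begin{corollary}\label{cor:random}
Almost all graphs $F$ on $\ell$ vertices satisfy $\ell-O(\log \ell)\le \wl(F)\le \ell-1$.
\end{corollary}

If the host is promised to contain either no copy of $F$ or many copies, then the treewidth of the core is the exact criterion.

\begin{theorem}\label{thm:dense}
For every graph $F$ and every $k\ge1$ the following are equivalent.
\begin{enumerate}
\item $\tw(\core(F))\le k$.
\item For every $\varepsilon>0$ there is an $n_0$ such that no $F$-free graph with at least $n_0$ vertices is $\equiv_k$-equivalent to a graph $G$ with $t(F,G)\ge\varepsilon$.
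\end{enumerate}
\end{theorem}

\subsubsection{Bipartite Patterns}

The core of a bipartite graph has at most two vertices, so Theorem~\ref{thm:core} gives no information here. The next two results show that its converse fails. For a bipartite graph $F$ with sides $U$ and $W$, let $F_U$ be the graph on $U$ in which two distinct vertices are adjacent if they have a common neighbour in $F$.

\begin{theorem}\label{thm:hubs}
Let $F$ be bipartite with sides $U$ and $W$, and let $d\ge1$. If all degrees in $W$ lie between $1$ and $d$, and all degrees in $U$ exceed $d$, then $\wl(F)\ge\lfloor \tw(\core(F_U))/d\rfloor$.
\end{theorem}

For example, subdividing each edge of $K_r$ once, for $r\ge4$, gives a $2$-degenerate bipartite pattern of detection dimension at least $\lfloor (r-1)/2\rfloor$.

\begin{theorem}\label{thm:biclique}
There is a constant $c>0$ such that $c\cdot\min(s,\sqrt t)\le\wl(K_{s,t})\le s$ for all $1\le s\le t$. In particular, $\wl(K_{s,t})=\Theta(s)$ whenever $t\ge s^2$.
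\end{theorem}

\subsubsection{Finitely Many Homomorphism Counts}

The relation $\equiv_k$ compares the homomorphism counts from \emph{all} graphs of treewidth at most $k$ (Theorem~\ref{thm:dvorak}). An algorithm that works through the homomorphism basis~\cite{CDM} evaluates only finitely many of them. Say that a finite set $\A$ of graphs \emph{detects} $F$ if the vector $(\hom(A,G))_{A\in\A}$ determines whether $G$ contains $F$. This is the non-adaptive query model of Chen, Flum, Liu and Xun~\cite{CFLX}. In this model we obtain a treewidth bound without any assumption on the pattern.

\begin{theorem}\label{thm:finite}
If a finite non-empty set $\A$ detects $F$, then every connected component of $F$ is isomorphic to a subgraph of a member of $\A$. In particular, some $A\in\A$ satisfies $\tw(A)\ge\tw(F)$.
\end{theorem}

\subsection{Related Work}

F\"urer~\cite{Furer} and Arvind et al.~\cite{AFKV} studied the patterns counted and detected in low dimensions. Neuen~\cite{Neuen} completed the proof of Theorem~\ref{thm:counting}, and Lanzinger and Barcel\'o~\cite{LB} extended it to graph motif parameters. G\"obel, Goldberg and Roth~\cite{GGR} determined the dimension needed to count answers to conjunctive queries. Their proof is the closest to ours in method, as it also combines minimal queries, parity graphs and the cloning of vertices.

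The treewidth of the core governs the existence of \emph{homomorphisms}, both for local consistency~\cite{ABD} and in parameterised complexity~\cite{Grohe}. For \emph{subgraphs}, Grohe~\cite{Grohe} conjectured that detection is $\mathrm{W}[1]$-hard for every class of patterns of unbounded treewidth. Lin~\cite{Lin} proved this for bicliques, and Chen, Grohe and Lin~\cite{CGL} for grids and walls. Theorems~\ref{thm:biclique} and~\ref{thm:finite} are unconditional counterparts of Lin's theorem and of Grohe's conjecture in restricted models. They do not imply $\mathrm W[1]$-hardness.

\subsection{Overview of Our Techniques}

The proofs are short and rest on known constructions. The parity graphs of Cai, F\"urer and Immerman~\cite{CFI}, in the variant used in~\cite{Roberson,Neuen}, are two equivalent graphs that project onto a base graph $B$. Only the first has a \emph{section}, that is, a copy of $B$ on which the projection is the identity.

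If we take $B=F$, then the second graph may still contain copies of $F$ whose projection folds $F$. We take $B=\core(F)$ instead. As in~\cite{Grohe}, a core admits no folding, so the second graph receives no homomorphism from $F$. Replacing every vertex by many twins preserves both this property and the equivalence, and it creates a copy of $F$ in the first graph.

For bipartite patterns we pass to incidence graphs between vertices and cliques. For bicliques we combine this with the classical reduction from cliques to balanced bicliques~\cite{Johnson}. Theorem~\ref{thm:finite} uses the triangularity argument of Lov\'asz~\cite{Lovasz}, carried out with test graphs that are subgraphs of the members of $\A$.

\section{Preliminaries}

Graphs are finite, simple and have at least one vertex. We write $[m]=\{1,\dots,m\}$, and $E(v)$ for the set of edges incident with a vertex $v$.

The core of $F$ is a subgraph $C$ of $F$ such that $F$ has a homomorphism to $C$ and every endomorphism of $C$ is an automorphism. It exists and is unique up to isomorphism~\cite{HN}.

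The \emph{blow-up} $G^{(m)}$ has vertex set $V(G)\times[m]$, and $(u,i)$ is adjacent to $(v,j)$ if and only if $uv\in E(G)$. It has a homomorphism to $G$. If $F$ has a homomorphism to $G$ and $m\ge|V(F)|$, then $G^{(m)}$ contains $F$, because the vertices of $F$ can be given distinct second coordinates.

\subsection{Weisfeiler--Leman Equivalence}

We use $\equiv_k$ only through two characterisations. The first describes a winning strategy in the bijective pebble game.

\begin{definition}
A \emph{$p$-system} from $G$ to $G'$ is a non-empty family $\Sy$ of partial isomorphisms from $G$ to $G'$, each with at most $p$ vertices in its domain, such that
\begin{enumerate}
\item $\Sy$ is closed under restriction, and
\item for every $q\in\Sy$ with $|\dom(q)|<p$ there is a bijection $f\colon V(G)\to V(G')$ with $q\cup\{(v,f(v))\}\in\Sy$ for all $v\in V(G)$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{CFI,Hella}]\label{thm:hella}
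For $k\ge1$ we have $G\equiv_kG'$ if and only if there is a $(k+1)$-system from $G$ to $G'$.
\end{theorem}

\begin{theorem}[\cite{Dvorak,DGR}]\label{thm:dvorak}
For $k\ge1$ we have $G\equiv_kG'$ if and only if $\hom(A,G)=\hom(A,G')$ for all graphs $A$ with $\tw(A)\le k$.
\end{theorem}

A graph is \emph{fibred} if it comes with a map $\pi$ from its vertices to a linearly ordered set such that every \emph{fibre} $\pi^{-1}(z)$ is independent. A system between fibred graphs is \emph{fibred} if its members preserve $\pi$. We fibre $G^{(m)}$ by $\pi(v,i)=\pi(v)$.

\begin{lemma}\label{lem:blowup}
If there is a fibred $p$-system from $G$ to $G'$, then there is one from $G^{(m)}$ to $G'^{(m)}$.
\end{lemma}
\begin{proof}
Take all maps $(v,i)\mapsto(q(v),i)$, restricted to sets of at most $p$ vertices, where $q$ ranges over the given system. They are fibre-preserving partial isomorphisms and are closed under restriction. To extend one of them, restrict $q$ to the first coordinates that occur, take the bijection $f$ for this restriction, and use $(v,i)\mapsto(f(v),i)$.
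\end{proof}

\subsection{Treewidth and Parity Graphs}

\begin{theorem}[\cite{ST}]\label{thm:haven}
A graph $B$ has treewidth at least $p$ if and only if there is a map $\beta$ that assigns to every $Y\subseteq V(B)$ with $|Y|\le p$ the vertex set of a component of $B-Y$, such that $Y\subseteq Y'$ implies $\beta(Y')\subseteq\beta(Y)$.
\end{theorem}

For a graph $B$ and $g\in\F_2^{V(B)}$, the \emph{parity graph} $X(B,g)$ has as vertices the pairs $(v,x)$ with $v\in V(B)$, $x\in\F_2^{E(v)}$ and $\sum_{e\in E(v)}x_e=g(v)$. The vertices $(u,x)$ and $(v,y)$ are adjacent if $uv\in E(B)$ and $x_{uv}=y_{uv}$. We order $V(B)$ arbitrarily and fibre the graph by the homomorphism $\pi(v,x)=v$. A \emph{section} is a homomorphism $h\colon B\to X(B,g)$ with $\pi\circ h=\mathrm{id}$. We write $\one_z$ for the indicator vector of a vertex $z$.

The next lemma is well known~\cite{CFI,DR,Roberson,Neuen}. We include a proof because we need the system to be fibred.

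\begin{lemma}\label{lem:parity}
Let $\tw(B)\ge p\ge1$. There is a $z\in V(B)$ such that $X_0=X(B,0)$ and $X_1=X(B,\one_z)$ have the following properties.
\begin{enumerate}
\item $X_0$ has a section and $X_1$ has none.
\item There is a fibred $p$-system from $X_0$ to $X_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\beta$ from Theorem~\ref{thm:haven} and choose $z\in\beta(\emptyset)$.

The map $v\mapsto(v,0)$ is a section of $X_0$. A section of $X_1$ would assign a bit to every edge of $B$ so that the bits at each vertex $v$ sum to $\one_z(v)$. Adding these equations counts every bit twice and gives $0=1$.

For $a\in\F_2^{E(B)}$ put $\partial a(v)=\sum_{e\in E(v)}a_e$ and $f_a(v,x)=(v,x+a|_{E(v)})$. Then $f_a$ is injective and preserves agreement and disagreement of bits. If $\partial a=\one_z+\one_w$, then for every $v\ne w$ it maps the fibre of $v$ in $X_0$ bijectively to the fibre of $v$ in $X_1$.

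Let $\Sy$ consist of all restrictions $f_a|_D$, where $D\subseteq V(X_0)$, $|D|\le p$, and $\partial a=\one_z+\one_w$ for some $w\in\beta(\pi(D))$. Since $w\notin\pi(D)$, these are fibre-preserving partial isomorphisms from $X_0$ to $X_1$. The choice $a=0$, $w=z$ shows that $\Sy$ contains the empty map. Monotonicity of $\beta$ shows that $\Sy$ is closed under restriction.

Now let $f_a|_D\in\Sy$ with witness $w$ and $|D|<p$, and put $Y=\pi(D)$. For each $v\in V(B)$ choose $w_v\in\beta(Y\cup\{v\})\subseteq\beta(Y)$ and a path from $w$ to $w_v$ inside $\beta(Y)$. Let $a_v$ be obtained from $a$ by flipping the bits on this path. Then $\partial a_v=\one_z+\one_{w_v}$. The path avoids $Y$, so $f_{a_v}$ agrees with $f_a$ on $D$.

Define $f$ to be $f_{a_v}$ on the fibre of $v$. Since $w_v\neq v$, the map $f$ is a bijection from $V(X_0)$ to $V(X_1)$. For every $u$ in the fibre of $v$, the extension of $f_a|_D$ by $(u,f(u))$ equals $f_{a_v}|_{D\cup\{u\}}$. This map belongs to $\Sy$ with witness $w_v$.
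\end{proof}

\begin{lemma}\label{lem:nohom}
If $B$ is the core of a graph $H$, then $H$ has no homomorphism to any blow-up of the graph $X_1$ of Lemma~\ref{lem:parity}.
\end{lemma}
\begin{proof}
Such a homomorphism would yield a homomorphism $h\colon B\to X_1$, because $B$ is a subgraph of $H$. The endomorphism $\alpha=\pi\circ h$ of $B$ is an automorphism. Hence $h\circ\alpha^{-1}$ is a section of $X_1$, a contradiction.
\end{proof}

\section{Detection and Cores}

This section proves Theorems~\ref{thm:core} and~\ref{thm:dense} and Corollary~\ref{cor:random}. Both lower bounds come from the same pairs of graphs.

\begin{lemma}\label{lem:main}
Let $k\ge1$ and $\tw(\core(F))\ge k+1$. There is an $\varepsilon>0$ such that for every $m\ge|V(F)|$ there are graphs $G_0\equiv_kG_1$ with at least $m$ vertices such that $G_0$ contains $F$, $t(F,G_0)\ge\varepsilon$, and $G_1$ is $F$-free.
\end{lemma}
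\begin{proof}
Apply Lemma~\ref{lem:parity} with $B=\core(F)$ and $p=k+1$, and let $G_i=X_i^{(m)}$. Lemma~\ref{lem:blowup} and Theorem~\ref{thm:hella} give $G_0\equiv_kG_1$. By Lemma~\ref{lem:nohom}, $G_1$ is $F$-free.

Composing a homomorphism $F\to B$ with a section gives a homomorphism $F\to X_0$. Hence $G_0$ contains $F$. Moreover $t(F,G_0)=t(F,X_0)>0$, and this value does not depend on $m$.
\end{proof}

Theorem~\ref{thm:core} follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If the first condition fails, then the second fails by Lemma~\ref{lem:main}. Conversely, let $C=\core(F)$ have treewidth at most $k$, and put $\ell=|V(F)|$. Suppose that $G\equiv_kG'$, that both graphs have $n$ vertices, and that $t(F,G)\ge\varepsilon$. Theorem~\ref{thm:dvorak} and the inclusion $C\subseteq F$ give
\[
t(C,G')=t(C,G)\ge t(F,G)\ge\varepsilon .
\]

Let $H'$ arise from a graph $H$ by replacing a vertex $v$ with $\ell$ pairwise non-adjacent twins. Map $V(H)\setminus\{v\}$ uniformly at random to $V(G')$, and let $Z$ be the fraction of images of $v$ that complete this map to a homomorphism. By Jensen's inequality,
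\[
t(H',G')=\mathbb E[Z^\ell]\ge\mathbb E[Z]^\ell=t(H,G')^\ell .
\]
Apply this to each vertex of $C$ in turn. Since $C^{(\ell)}$ contains $F$, we obtain
\[
t(F,G')\ge t(C^{(\ell)},G')\ge\delta:=\varepsilon^{\ell^{|V(C)|}} .
\]
At most a fraction $\binom{\ell}{2}/n$ of all maps from $V(F)$ to $V(G')$ are not injective. Thus $G'$ contains $F$ whenever $n>\binom{\ell}{2}/\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The upper bound follows from Theorem~\ref{thm:counting}. Almost all graphs are their own cores~\cite{HN}, so by Theorem~\ref{thm:core} it suffices to bound the treewidth from below.

Put $r=\lceil3\log_2\ell\rceil$. In a uniformly random graph $F$, the probability that some two disjoint $r$-sets have no edge between them is at most $\ell^{2r}2^{-r^2}=o(1)$. Suppose there are no such sets, and let $|Y|\le\ell-3r$. Then $F-Y$ has at most one component with at least $r$ vertices. It also has at least one. Otherwise some union of its components would have between $r$ and $2r$ vertices, and this union would have no edge to the at least $r$ remaining vertices of $F-Y$.

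Let $\beta(Y)$ be this component. Uniqueness makes $\beta$ monotone, so Theorem~\ref{thm:haven} gives $\tw(F)\ge\ell-3r$.
\end{proof}

\section{Bipartite Patterns}

Let $P$ be a graph, $S\subseteq[d]$ and $m\ge1$. The bipartite graph $I_{S,m}(P)$ has left side $V(P)$. Its right side consists of the pairs $(K,i)$, where $K$ is a clique of $P$ with $|K|\in S$ and $i\in[m]$. A left vertex $v$ is adjacent to $(K,i)$ if and only if $v\in K$.

\begin{lemma}\label{lem:incidence}
If there is a fibred $d(k+1)$-system $\Sy$ from $P_0$ to $P_1$, then there is a $(k+1)$-system from $I_{S,m}(P_0)$ to $I_{S,m}(P_1)$ whose members preserve the two sides.
\end{lemma}
\begin{proof}
The \emph{support} of a set $D$ of vertices of $I_{S,m}(P_0)$ consists of its left vertices and of all vertices of the cliques occurring in its right vertices. Suppose that $|D|\le k+1$ and that the domain of $q\in\Sy$ is the support of $D$. Define $q_D$ on $D$ by $v\mapsto q(v)$ and $(K,i)\mapsto(q(K),i)$. The maps $q_D$ are side-preserving partial isomorphisms. They include the empty map and are closed under restriction.

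Suppose now that $|D|\le k$, so that $|\dom(q)|\le dk$. For $j\le d$, applying the extension property of $\Sy$ successively $j$ times gives a bijection
\[
\Phi_j\colon V(P_0)^j\to V(P_1)^j
\]
such that, for every tuple $u$, extending $q$ by $u\mapsto\Phi_j(u)$ yields a member of $\Sy$. These members are fibre-preserving partial isomorphisms. Hence $u$ lists a clique in increasing order of fibres if and only if $\Phi_j(u)$ does.

Every clique has exactly one such listing, because fibres are independent. Thus $\Phi_j$ induces a bijection between the $j$-cliques of $P_0$ and those of $P_1$. To extend $q_D$, use $\Phi_1$ on the left side. On the right side use the induced bijections and leave the index $i$ unchanged.
\end{proof}

\subsection{Patterns with a Side of Low Degree: Proof of Theorem~\ref{thm:hubs}}

Let $B=\core(F_U)$. It suffices to show that $F\notin\R(k)$ whenever $k\ge1$ and $\tw(B)\ge d(k+1)$. Apply Lemma~\ref{lem:parity} with $p=d(k+1)$, and put
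\[
m=|V(F)|,\qquad P_i=X_i^{(m)},\qquad G_i=I_{[d],m}(P_i).
\]
Lemmas~\ref{lem:blowup} and~\ref{lem:incidence} and Theorem~\ref{thm:hella} give $G_0\equiv_kG_1$.

The graph $F_U$ has a homomorphism to $X_0$, and hence an injective homomorphism $h$ to $P_0$. For every $w\in W$, the neighbourhood $N(w)$ is a non-empty clique of $F_U$ with at most $d$ vertices. Extend $h$ by mapping $w$ to $(h(N(w)),i_w)$, where the indices $i_w\in[m]$ are distinct. This embeds $F$ in $G_0$.

Suppose that $h$ embeds $F$ in $G_1$. All right vertices of $G_1$ have degree at most $d$, so $h$ maps $U$ to the left side. Every vertex of $W$ has a neighbour, so $h$ maps $W$ to the right side. Two vertices of $U$ with a common neighbour are therefore mapped to distinct vertices of one clique of $P_1$. Thus $h|_U$ is a homomorphism from $F_U$ to $P_1$, which contradicts Lemma~\ref{lem:nohom}. \qed

\subsection{Bicliques: Proof of Theorem~\ref{thm:biclique}}

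Every quotient of $K_{s,t}$ has a vertex cover of size at most $s$, and hence treewidth at most $s$. The upper bound thus follows from Theorem~\ref{thm:counting}. The lower bound rests on the following lemma.

\begin{lemma}\label{lem:biclique}
Let $k\ge1$, and let $B$ be a cubic graph with $m$ vertices and $\tw(B)\ge2k+2$. If $3m\le s\le t$ and $\binom m2\le t$, then $K_{s,t}\notin\R(k)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:parity} with $p=2k+2$. Each $X_i$ has $m$ fibres of size four. Obtain $P_i$ from $X_i$ by adding all edges between the fibres of distinct non-adjacent vertices of $B$. The $m$-cliques of $P_i$ are exactly the images of the sections of $X_i$. Hence $P_0$ has an $m$-clique and $P_1$ has none. The system of Lemma~\ref{lem:parity} is fibred, so it is also a system from $P_0$ to $P_1$.

Let $L'$ and $R'$ be sets of new vertices with $|L'|=s-3m$ and $|R'|=t-\binom m2$. Define a bipartite graph $G_i$ with sides
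\[
L=V(P_i)\cup L',\qquad R=E(P_i)\cup R' .
\]
All pairs in $L\times R$ are adjacent, except for the pairs $(v,e)\in V(P_i)\times E(P_i)$ with $v\in e$. Note that $|L|=s+m$.

The graph $G_i$ arises from $I_{\{2\},1}(P_i)$ by complementing the edges between the sides and adding $L'$ and $R'$. The system of Lemma~\ref{lem:incidence} preserves sides. Extended by the identity on $L'\cup R'$, it is therefore a $(k+1)$-system from $G_0$ to $G_1$. Hence $G_0\equiv_kG_1$.

If $Q$ is an $m$-clique of $P_0$, then $L\setminus Q$ and $E(P_0[Q])\cup R'$ form a copy of $K_{s,t}$ in $G_0$.

Suppose that $G_1$ contains a copy of $K_{s,t}$. One of its sides lies in $L$ and has size $s+j$, where $j\in\{0,t-s\}$. The other lies in $R$ and has size $t-j$. Let $Q$ be the set of vertices of $P_1$ that the copy does not use. Then $|Q|\le m-j$, and in particular $j\le m$. Every element of $E(P_1)$ used by the copy has both ends in $Q$. Therefore
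\[
\binom{m-j}{2}\ge|E(P_1[Q])|\ge t-j-|R'|=\binom m2-j .
\]
If $j=0$, then $Q$ is an $m$-clique of $P_1$, which is impossible. If $j\ge1$, then the outer inequality simplifies to $2m-j-1\le2$. Together with $j\le m$ this gives $m\le3$, whereas a cubic graph has at least four vertices.
\end{proof}

There is a $\gamma>0$ such that for every even $m\ge4$ some cubic graph on $m$ vertices has treewidth at least $\gamma m$. Indeed, random cubic graphs are expanders~\cite{Bollobas}, and expanders have linear treewidth~\cite{GM}.

Let $m$ be the largest even integer not exceeding $\min(s/3,\sqrt t)$. If $m\ge4$, then Lemma~\ref{lem:biclique} gives $\wl(K_{s,t})>k$ for every $k\ge1$ with $2k+2\le\gamma m$. This proves the lower bound once $\min(s,\sqrt t)$ exceeds a constant. The remaining cases hold for small enough $c$, since $\wl\ge1$. \qed

\section{Finitely Many Homomorphism Counts}

Theorem~\ref{thm:finite} follows from a stronger statement: any graph can be hidden in a graph that $\A$ cannot tell apart from a disjoint union of subgraphs of its own members.

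\begin{lemma}\label{lem:finite}
Let $\A$ be a finite non-empty set of graphs and let $H$ be a graph. There are graphs $G$ and $G'$ such that $G$ contains $H$, the graph $G'$ is a disjoint union of subgraphs of members of $\A$, and $\hom(A,G)=\hom(A,G')$ for all $A\in\A$.
\end{lemma}
\begin{proof}
The count $\hom(A,\cdot)$ is the product of the counts for the components of $A$. We may thus assume that the members of $\A$ are connected and pairwise non-isomorphic, and that $K_1\in\A$. Let $\mathcal T$ be the set of all subgraphs of members of $\A$, and write $\mathbf h(T)=(\hom(A,T))_{A\in\A}$.

We claim that the vectors $\mathbf h(T)$ with $T\in\mathcal T$ span $\mathbb Q^{\A}$. Otherwise there is a non-zero $\lambda\in\mathbb Q^{\A}$ with $\sum_A\lambda_A\hom(A,T)=0$ for all $T\in\mathcal T$.

Let $\surj(A,T)$ count the homomorphisms that are surjective on both vertices and edges. Grouping homomorphisms by their image gives
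\[
\hom(A,T)=\sum_{T'\subseteq T}\surj(A,T').
\]
As $\mathcal T$ is closed under subgraphs, induction on $|V(T)|+|E(T)|$ shows that $\sum_A\lambda_A\surj(A,T)=0$ for all $T\in\mathcal T$.

Choose $A^*$ with $\lambda_{A^*}\ne0$ and with as many vertices as possible. If $\lambda_A\neq0$, then any homomorphism counted by $\surj(A,A^*)$ is bijective on vertices and surjective on edges, so it is an isomorphism. For $T=A^*$ the sum is therefore $\lambda_{A^*}|\mathrm{Aut}(A^*)|\ne0$. This contradiction proves the claim.

Clearing denominators, we obtain integers $N\ge1$ and $n_T$ with
\[
N\,\mathbf h(H)=\sum_{T\in\mathcal T}n_T\,\mathbf h(T).
\]
Let $G$ be the disjoint union of $N$ copies of $H$ and of $-n_T$ copies of each $T$ with $n_T<0$. Let $G'$ be the disjoint union of $n_T$ copies of each $T$ with $n_T>0$; it has at least one vertex because $K_1\in\A$. Counts from connected graphs are additive over disjoint unions, so $\mathbf h(G)=\mathbf h(G')$.
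\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Lemma~\ref{lem:finite} with $H=F$. Since $\A$ detects $F$, the graph $G'$ contains $F$. Each component of this copy lies in a component of $G'$, and hence in a subgraph of a member of $\A$. The last assertion follows by considering a component of $F$ of maximum treewidth.
\end{proof}

\section{Outlook}\label{sec:outlook}

\paragraph{Arbitrary Patterns.}
Does every $F\in\R(k)$ have treewidth at most $k$? Theorem~\ref{thm:core} proves this for cores, and Theorem~\ref{thm:finite} proves the analogue for finitely many counts. The proof of the latter does not extend to $\equiv_k$, because the graphs of Lemma~\ref{lem:finite} grow with $\A$.

\paragraph{Balanced Bicliques.}
Theorem~\ref{thm:biclique} places $\wl(K_{s,s})$ between $\Omega(\sqrt s)$ and $s$. The loss comes from spending one host vertex on every edge of $P_i$. Can a sparser construction give a linear lower bound?

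\end{document}
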